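\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}\rm}{\mbox{}\hfill\rule{0.5em}{0.809em}\par\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\bx}{\mathbin{\Box}}

\begin{document}

\title{The Order of Countable Graphs is Rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Countable graphs are ordered by the existence of a homomorphism. We prove that this order has no non-trivial automorphism. Thus the position of a countable graph in the order determines the graph up to homomorphic equivalence.

We also determine all first-order definable relations of the order: they are exactly those definable in second-order arithmetic, and the two structures are bi-interpretable without parameters. In particular every finite graph, the chromatic number and the ordinal rank can be defined from the order alone.
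\end{abstract}

\section{Introduction and Statement of Results}

Unless we say otherwise, graphs are non-empty, undirected, without loops and at most countable. A {\em homomorphism} $G\to H$ is a mapping of vertices which sends edges to edges. If there is one we write $G\to H$ or $G\le H$. We call $G$ and $H$ {\em equivalent}, $G\simeq H$, if $G\le H\le G$. The equivalence classes form a partial order $\G$, the {\em order of countable graphs}. We use the same letter for a graph and for its class.

Ne\v{s}et\v{r}il and Shelah \cite{NS} studied independent sets (antichains), gaps and hom-universal graphs in $\G$. Their Partnership Theorem says that $K_1$, $K_2$ and $K_\omega$ are the only elements comparable with all the others. A result of this kind matches a property expressed by $\le$ with a property of graphs. We ask how far this correspondence goes.

\medskip
\noindent{\em Reconstruction Problem.} Is every countable graph determined, up to equivalence, by its position in $\G$? Which properties of graphs can be expressed by $\le$ alone?
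\medskip

The order does not record vertices, edges or individual homomorphisms, and it is highly self-similar. Already for finite graphs every proper interval above $K_2$ contains every countable poset \cite{FHLN}. Nevertheless we prove:

\begin{theorem}\label{rigid}
The identity is the only automorphism of $\G$.
\end{theorem}

The second question also has a complete answer. Fix a computable enumeration of the pairs from $\omega$, so that every $x\subseteq\omega$ codes a graph $G_x$ on $\omega$. Every element of $\G$ has a code. By {\em second-order arithmetic} we mean the structure $(\omega,\mathcal P(\omega),+,\cdot,\in)$.

\begin{theorem}\label{def}
For every relation $R\subseteq\G^n$ the following statements are equivalent:

$i.$ $R$ is first-order definable without parameters in $(\G,\le)$;

$ii.$ the set $\{(x_1,\dots,x_n): (G_{x_1},\dots,G_{x_n})\in R\}$ is definable without parameters in second-order arithmetic.
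\end{theorem}

Thus each finite graph is defined by a single formula in the language $\{\le\}$. The same holds for the property of being equivalent to a finite, a planar, a locally finite or a rigid graph. It holds also for the relations $\chi(G)\le\chi(H)$ and ${\rm rk}(G)\le{\rm rk}(H)$, where ${\rm rk}$ is the ordinal rank of \cite{NS}.

\begin{corollary}
The order $\G$ is bi-interpretable without parameters with second-order arithmetic. Hence their theories are computably equivalent, and (if ZFC is consistent) some first-order statement about $(\G,\le)$ is independent of ZFC.
\end{corollary}

\begin{proof}
Fix a computable independent sequence $B_0,B_1,\dots$ of finite connected graphs. Represent the number $n$ by $K_{n+1}$ and the set $x$ by the disjoint union $B_x=K_1+\sum_{n\in x}B_n$. By Theorem \ref{def} this copy of second-order arithmetic is definable in $\G$, and so is the mapping $B_x\mapsto G_x$. In the other direction, the relation $G_{x'}\simeq B_x$ is definable in second-order arithmetic. For the last statement, translate the sentence ``every real is constructible''.
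\end{proof}

The closest earlier results known to us are the following. Louveau and Rosendal \cite{LR} proved that $\le$ is a complete analytic quasiorder, which describes what can be embedded into $\G$. Definability and automorphisms were studied for the induced subgraph order of finite graphs by Wires \cite{Wi} and Thinniyam \cite{Th}, and for homomorphism orders of labeled forests by Kudinov, Selivanov and Zhukov \cite{KSZ}. Those orders are well-founded, so one can work upwards from the smallest elements. In $\G$ there is no minimal element above $K_2$.

Our first step is to recognize the finite graphs. The product $\times$ below is the meet of $\G$, so both conditions refer only to the order.

\begin{theorem}\label{fin}
A connected non-bipartite graph $G<K_\omega$ is equivalent to a finite graph if and only if both of the following hold:

$i.$ for every $K\in\G$ there is a largest $E\in\G$ with $E\times G\le K$;

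$ii.$ for every $C\not\le K_2$ there is $Z\not\ge C$ such that $Z\times H\le G$ implies $H\le G$ for all $H\in\G$.
\end{theorem}

The main difficulty is then to see single edges in the order. We use the fact that a countable upper bound of uncountably many graphs must glue some of them together. This shows that an automorphism preserves the effect of deleting the edges inside mutually non-adjacent sets (Theorem \ref{split}), and from this we deduce that it fixes every finite graph. A second use of countability recovers all graphs from the finite ones.

Sections 2 and 3 contain the tools. In Section 4 we prove Theorem \ref{fin}, and in Sections 5 and 6 we show that finite graphs are fixed. Theorems \ref{rigid} and \ref{def} are proved in Sections 7 and 8. Section 9 lists some problems.

\section{Conditions for the existence of a homomorphism}

We write $|G|$ for the number of vertices of $G$ and $[r]=\{1,\dots,r\}$. For the basic notions see \cite{HN}. Countable disjoint unions are suprema in $\G$. So $G$ is equivalent to a connected graph if and only if it belongs to every non-empty countable subset of $\G$ whose supremum is $G$. Every automorphism therefore preserves this property. It also fixes the least element $K_1$, the unique atom $K_2$ and the largest element $K_\omega$.

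For finite $G$, the exponential graph $K^G$ (which may have loops) is countable, is finite if $K$ is, and satisfies $E\to K^G$ if and only if $E\times G\to K$. The {\em age} of $G$, $\age(G)$, is the set of finite graphs $F\le G$. We call $G$ {\em compact} if $\age(H)\subseteq\age(G)$ implies $H\le G$ for all $H\in\G$. Finite graphs are compact. We use four known results.

\medskip
(A) {\em Sparse Incomparability} \cite{NR}. If $G,H$ are finite and $G\not\to H$, then there are finite graphs $X$ of arbitrarily large girth with $X\to G$ and $X\not\to H$.

(B) For every $g$ there is a countable graph without odd cycles of length $\le g$ to which all such countable graphs map \cite{KMP}.

(C) The {\em shift graph} $\Sh_k$ has as vertices the increasing $k$-tuples from $\omega$, with $(a_1,\dots,a_k)$ joined to $(a_2,\dots,a_{k+1})$. For $k\ge2$ it is connected and its shortest odd cycle has length $2k+1$; see \cite{FT}.

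(D) A graph is {\em rayless} if it has no infinite path. Every $G\in\G$ is the supremum of the rayless graphs below it. Indeed, by \cite[Lemma 4.2]{NS} it is the supremum of the graphs $G^{<\alpha>}$, $\alpha<\omega_1$, and these are subgraphs of comparability graphs of well-founded trees.
\medskip

We also need a version of (A) for infinite graphs.

\begin{lemma}\label{shift}
Let $G$ be rayless and $k\ge2$. If $\Sh_k\times H\to G$, then $H\to G$.
\end{lemma}

\begin{proof}
Let $q$ be the given homomorphism. By Ramsey's theorem there are infinite sets $I_0\supseteq I_1\supseteq\cdots$ with the following property. For all $u\in V(H)$ and $w\in V(G)$, and all large $n$, the equality $q(z,u)=w$ holds for all $z\in[I_n]^k$ or for none. If the first case occurs for some $w$, call $u$ {\em settled} and put $f(u)=w$. Clearly $f$ preserves the edges between settled vertices.

Suppose both ends of an edge $uv$ are unsettled. The sets $Q_n=q([I_n]^k\times\{u,v\})$ are connected and decreasing, and their intersection is empty. Choose $w_n\in Q_n$ and join $w_n$ to $w_{n+1}$ inside $Q_n$. The resulting infinite walk visits each vertex finitely often, so it contains a ray. This is impossible.

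So all neighbors of an unsettled vertex $u$ are settled. Any finitely many vertices of $f(N(u))$ have infinitely many common neighbors, namely the values $q(z,u)$ with $z\in[I_n]^k$ and $n$ large. As $G$ is rayless, $f(N(u))$ is finite. Let $f(u)$ be a common neighbor of this set.
\end{proof}

\section{Markers}

Fix an odd $m\ge3$. Call an odd cycle {\em short} if its length is at most $m+2$.

\medskip
\noindent{\bf Construction of the markers.} We define finite connected graphs $B_0,B_1,\dots$ of odd girth $m+2$. Given $B_i$ for $i<j$, note that $C_m$ maps neither to them nor to $C_{m+2}$. By (A) there is a finite connected $A_j\to C_m$ which maps to none of these graphs, and whose girth exceeds $m+2+j$ and all $|B_i|$, $i<j$. Attach a copy of $C_{m+2}$ at every vertex of $A_j$ and let $B_j$ be the core of the result. We make all choices computably.

Then $B_j\to C_m$, and every vertex of $B_j$ lies on a closed walk of length $m+2$. Every subgraph of $B_j$ with fewer vertices than the girth of $A_j$ maps to $C_{m+2}$. It follows that the graphs $B_j$ are independent.

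Index these graphs by the finite binary sequences $\tau$. The {\em marker} $\tau$ consists of $B_\tau$, its {\em head}, and a pendant path of length $m+3+|\tau|$. The free end of the path is the {\em root}. To {\em attach} a marker at a vertex means to identify the root of a new copy with that vertex.

A vertex $w$ of a graph $K$ {\em carries} $\tau$ if some homomorphism of the marker $\tau$ to $K$ sends the root to $w$. It carries $y\in2^\omega$ if it carries all sufficiently long initial segments of $y$. We note two facts.

\medskip
(M1) If $K$ is connected and $C_m\to K$, then each vertex of $K$ carries all sufficiently long $\tau$.

(M2) For every $K$ there is $y\in2^\omega$ such that each vertex carrying $y$ also carries some $y'\ne y$. (Each vertex rules out at most one $y$.)

\begin{lemma}\label{pin}
Let $K$ arise by attaching markers to a graph without short odd cycles.

$i.$ Every homomorphism $B_\tau\to K$ maps $B_\tau$ onto the head of an attached copy of the marker $\tau$.

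$ii.$ Suppose homomorphisms of two different markers $\tau,\tau'$ to $K$ agree on the roots. Then the first of them sends the edge at the root into an attached copy of the marker $\tau$.
\end{lemma}

\begin{proof}
$i.$ Every vertex of the image is within distance $m+2$ of a short odd cycle, and so of a head. Being connected, the image lies in a single attached marker. This marker retracts to its head, so it is a copy of $\tau$. Let $b$ be the vertex where the path meets the head. The path can be folded onto either of two different edges of $B_\tau$ at $b$. In both cases the composite is an automorphism of the core $B_\tau$. So the image has $|B_\tau|$ vertices and contains $B_\tau-b$. As it is connected, it equals $B_\tau$.

$ii.$ By $i.$, the two paths are mapped to a walk between a head $B_\tau$ and a head $B_{\tau'}$. A walk of this length exists only if the two markers are attached at the same vertex, and then it runs along their paths.
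\end{proof}

Let $N$ be the graph given by (B) for $g=m+2$. Let $L$ arise from $N$ by attaching every marker at every vertex. For $y\in2^\omega$, let $L_y\subseteq L$ keep only the markers $\tau\subset y$.

\begin{lemma}\label{Lcomp}
Every $L_y$ is compact.
\end{lemma}

\begin{proof}
Let $H$ be connected with $\age(H)\subseteq\age(L_y)$. Then $H$ maps to a non-principal ultrapower of $L_y$. This ultrapower consists of a graph $N^*$ without short odd cycles, copies of the markers $\tau\subset y$, and non-standard markers. The latter have infinitely long paths, and all their finite subgraphs map to $C_{m+2}$.

If the image of $H$ is at infinite distance from $N^*$, then it lies in one non-standard marker and $H\to C_{m+2}\to L_y$. Otherwise it lies in a countable subgraph of $N^*$ with rays and markers $\tau\subset y$ attached. This graph maps to $L_y$ by the choice of $N$.
\end{proof}

\begin{lemma}\label{plus}
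For every graph $H$ with $V(H)\subseteq\omega$ there are a graph $H^+$ and a homomorphism $\pi:H^+\to H$ such that:

$i.$ $H\times L_y\to H^+$ for every $y\in2^\omega$;

$ii.$ if a vertex $w$ of $H^+$ carries incomparable sequences $\tau,\tau'$, then $\pi(w)$ is at most the length of their longest common initial segment.
\end{lemma}

\begin{proof}
The vertices of $H^+$ are the triples $(h,\sigma,\ell)$ where $h\in V(H)$, $\sigma$ is a binary sequence of length $h$, and $\ell\in V(L)$. We join $(h,\sigma,\ell)$ to $(h',\sigma',\ell')$ if $hh'$ and $\ell\ell'$ are edges and, in case $\ell\ell'$ lies in a marker $\tau$, both $\sigma$ and $\sigma'$ are comparable with $\tau$. Let $\pi$ be the first projection.

The mapping $(h,\ell)\mapsto(h,y|h,\ell)$ proves $i.$ If $(h,\sigma,\ell)$ carries incomparable $\tau,\tau'$, project to $L$ and apply Lemma \ref{pin}. It shows that $\sigma$ is comparable with both $\tau$ and $\tau'$, so it is a common initial segment.
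\end{proof}

\section{Proof of Theorem \ref{fin}}

A finite $G$ satisfies $i.$ with $E=K^G$, or with $E=K_\omega$ if $K^G$ has a loop. It satisfies $ii.$ with $Z=\Sh_k$ for large $k$, by Lemma \ref{shift}.

Conversely, assume $i.$ and $ii.$ Let $m$ be the odd girth of $G$ and use the markers for $m$.

\medskip
\noindent{\bf Claim.} There is $q:N\times G\to G$ such that every mapping $q(z,\cdot)$ has finite range.

\begin{proof}
Let $E$ be largest with $E\times G\le G^+$, and fix $t:E\times G\to G^+$. By Lemma \ref{plus} we have $L_y\le E$ for all $y$. Take $y$ as in (M2) for $E$, and fix $e:L_y\to E$. Put $q(z,u)=\pi(t(e(z),u))$.

For $z\in V(N)$ the vertex $e(z)$ carries $y$, and hence some $y'\ne y$. By (M1) every vertex $(e(z),u)$ carries both $y$ and $y'$. By Lemma \ref{plus}, $q(z,u)$ is bounded independently of $u$.
\end{proof}

Take $Z$ from $ii.$ for the cycle $C_{m+2}$. Let $Z^\circ$ have the vertex set $\{o\}\cup(V(Z)\times[m])$. Join $o$ to all $(z,1)$. For adjacent $z,z'$ join $(z,i)$ to $(z',i+1)$ when $i<m$, and $(z,m)$ to $(z',m)$. An odd cycle of $Z^\circ$ either projects to $Z$ or has length at least $2m+1$. So $Z^\circ\to N$, and the Claim gives $q:Z^\circ\times G\to G$ with all $q(z,\cdot)$ of finite range.

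For the rest of the proof we allow uncountable graphs and loops. Let $\beta G$ be the graph on the Stone--\v{C}ech compactification of $V(G)$ whose adjacency relation is the closure of that of $G$. Each $q(z,\cdot)$ extends continuously, with the same finite range. This gives $q:Z^\circ\times\beta G\to G$.

The endomorphisms of $\beta G$, continuous or not, form a compact right topological semigroup $\mathcal S$ under pointwise convergence. Such a semigroup has an idempotent $\varepsilon$ for which $\varepsilon\mathcal S\varepsilon$ is a group \cite[Chapters 1 and 2]{HS}. Hence every endomorphism of the retract $C=\varepsilon(\beta G)$ is an automorphism. (For cores obtained by compactness see also \cite{Ba}.)

Define a graph $M$ on the disjoint union of $V(C)\times[m]$ and the finite set $q(o,C)$. For adjacent $u,v\in V(C)$ join $q(o,u)$ to $(v,1)$, join $(u,i)$ to $(v,i+1)$ when $i<m$, and join $(u,m)$ to $(v,m)$. Then $Z\times M\to G$: send $(z,(u,i))$ to $q((z,i),u)$, and send $(z,w)$ to $w$ for $w\in q(o,C)$. By $ii.$, every countable graph which maps to $M$ maps to $G$. As $G<K_\omega$, the graph $M$ has no loops. Its finite subgraphs map to $G$, so Tychonoff's theorem gives $M\to\beta G$, and thus some $f:M\to C$.

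Put $f_0(u)=f(q(o,u))$ and $f_i(u)=f(u,i)$. Then $f_m$ is an automorphism of $C$, and we may assume it is the identity. Suppose $f_i$ is the identity. Then $f_{i-1}(u)$ is adjacent to all neighbors of $u$. So moving $u$ to $f_{i-1}(u)$ and fixing all other vertices is an endomorphism of $C$. It is onto, whence $f_{i-1}(u)=u$. By induction $f_0$ is the identity. Its range is finite, so $C$ is finite. Finally $G\to C\to M$, and therefore $G\simeq C$. This proves Theorem \ref{fin}.

\begin{corollary}\label{finpres}
Every automorphism of $\G$ permutes the classes of finite graphs, and hence also the classes of compact graphs.
\end{corollary}

\begin{proof}
Apply Theorem \ref{fin} to the non-bipartite components of a finite graph.
\end{proof}

\section{Splittings}

From now on $\varphi$ is an automorphism of $\G$ and $\psi=\varphi^{-1}$. Everything proved for $\varphi$ holds for $\psi$ as well. For finite $F$, the symbols $\varphi(F)$ and $\psi(F)$ denote finite cores.

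A {\em splitting} of a graph $M$ is a sequence $A_1,\dots,A_r$ of disjoint sets of vertices, the {\em pieces}, with no edge between different pieces. The pieces need not cover $M$. The splitting is {\em proper} if every piece contains an edge. For $S\subseteq[r]$, let $M_S$ arise from $M$ by deleting the edges inside the pieces $A_i$, $i\notin S$.

\begin{theorem}\label{split}
Let $M$ be a finite graph with a proper splitting into $r$ pieces. Then $M'=\varphi(M)$ has a splitting into $r$ pieces such that $M'_S\le\varphi(M_S)$ for every non-empty $S\subseteq[r]$.
\end{theorem}

\subsection{Uncountable families}

We know nothing about the measurability of $\varphi$. The first lemma makes up for this. Its proof uses maximal types in the sense of positive model theory \cite{BP}.

\begin{lemma}\label{borel}
Let $G_s$ be compact graphs indexed by the points of a Polish space. Suppose $\{s:F\le G_s\}$ is Borel for each finite $F$. Then there is a Borel mapping $s\mapsto U_s$, where $U_s$ is a graph on $\omega$ equivalent to $G_s$.
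\end{lemma}

\begin{proof}
An {\em $n$-formula} is a graph on $[k]$ for some $k\ge n$. A tuple $(a_1,\dots,a_n)$ in $G_s$ {\em satisfies} it if $i\mapsto a_i$ extends to a homomorphism. Finitely many $n$-formulas are satisfied by a common tuple exactly when their amalgam along $[n]$ maps to $G_s$. An {\em $n$-type} is a maximal finitely satisfiable set of $n$-formulas. By compactness, the amalgam of all members of a type maps to $G_s$. So each type is the set of all formulas satisfied by some tuple, and there are only countably many types.

For an $n$-type $p$ and $k<n$, let $p|k$ consist of the $k$-formulas satisfied by the first $k$ entries of such a tuple. This is a $k$-type. Indeed, the amalgam of finitely many members of $p$, read as a $k$-formula, lies in $p|k$. So a $k$-formula consistent with $p|k$ is consistent with $p$.

Let the vertices of $U_s$ be all $n$-types, $n\ge1$. Join an $n$-type $p$ to $p|k$ if $p$ says that the entries $k$ and $n$ are adjacent. The relation ``$p$ is a type for $G_s$'' is Borel with countably infinite sections. By the Lusin--Novikov theorem \cite[18.10]{Ke}, the vertices of $U_s$ can be enumerated in a Borel way.

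To see that $G_s\to U_s$, assume $V(G_s)=\{1,2,\dots\}$. Extend the formulas describing the edges of $G_s$ to a maximal finitely satisfiable set of formulas about an infinite sequence $a_1,a_2,\dots$. As above, its $n$-formulas form a type $p_n$, and $p_n|k=p_k$. So $n\mapsto p_n$ is a homomorphism.

For $U_s\to G_s$ it suffices to map a finite set of types closed under restriction. For an $n$-type $p$ in this set, consider the subgraph on $p|1,\dots,p|(n-1),p$ and the extensions of $p$ in the set. Read it as an $n$-formula. By downward induction it belongs to $p$, because types are closed under amalgams. Taking $n=1$ gives the required homomorphism.
\end{proof}

Let $R$ and $R_{n,i}$ ($n\ge1$, $i\in[r]$) be finite graphs, where any two of the $R_{n,i}$ meet exactly in their common induced subgraph $R$. For a sequence $s=(s_n)$ of non-empty subsets of $[r]$ put
\[
W_s=\bigcup\{R_{n,i}: n\ge1,\ i\in s_n\}.
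\]

\begin{lemma}\label{tree}
Suppose all $W_s$ are compact. Then there are $n\ge1$ and a graph $T$ with a splitting into $r$ pieces such that:

$i.$ $\varphi(R_{n,1}\cup\dots\cup R_{n,r})\le T$;

$ii.$ for every non-empty $S\subseteq[r]$ there is $s$ with $s_n=S$ and $T_S\le\varphi(W_s)$.
\end{lemma}

\begin{proof}
The graphs $\varphi(W_s)$ are compact. For finite $F$, the condition $F\le\varphi(W_s)$ says $\psi(F)\le W_s$, which is open in $s$. Take $U_s\simeq\varphi(W_s)$ from Lemma \ref{borel}.

Let $\Pi$ be the space of pairs $(y,s)$ with $y_n\in s_n$ for all $n$. It is a product of finite sets. We regard $y$ as a sequence of singletons, so that $U_y\le U_s$. By the Jankov--von Neumann theorem \cite[18.1]{Ke} there is a Baire measurable choice of homomorphisms $h_{y,s}:U_y\to U_s$. For $v\in\omega$, the {\em $v$-data} of $(y,s)$ are:
\begin{itemize}
\item the subgraph of $U_y$ induced on $\{0,\dots,v\}$;
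\item the list of subsets of $\{0,\dots,v\}$ having a common neighbor in $U_y$;
\item the values $h_{y,s}(0),\dots,h_{y,s}(v)$.
\end{itemize}
On some comeager set all these data are continuous \cite[8.38]{Ke}.

A comeager subset of $\Pi$ contains all points which agree with a certain point outside a certain infinite set of {\em free} coordinates. (Meet the dense open sets one by one, for each of the finitely many values of the free coordinates chosen so far.) On this compact set the $v$-data depend on finitely many coordinates. By fixing further coordinates we may assume that the free ones are $n_0<n_1<\cdots$, and that the $v$-data depend only on the coordinates $n_0,\dots,n_{v-1}$.

For $a\in[r]^\omega$, let $y(a)$ have the value $a_j$ at $n_j$ and the fixed values elsewhere. The vertices of $T$ are the finite sequences from $[r]$. We join $a|v$ to $a|w$ if $vw$ is an edge of $U_{y(a)}$. This depends only on $a|\max(v,w)$.

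We have $U_{y(a)}\le T$, and so $W_{y(a)}\le\psi(T)$, for every $a$. There are only countably many mappings of $R$ to $\psi(T)$. By Baire's theorem one of them extends to $W_{y(a)}$ for a set of sequences $a$ which is dense above some finite sequence, say of length $j$. In this set $a_j$ takes all values. So for $n=n_j$ the same mapping extends to every $R_{n,i}$, which proves $i.$

Let the $i$-th piece of $T$ consist of all $a|v$ with $v>j$ and $a_j=i$. This is a splitting, as only comparable sequences are adjacent. Given $S$, let $s$ be $S$ at $n_j$, be $[r]$ at the other free coordinates, and have the fixed values elsewhere. For $a_j\in S$, send $a|v$ to $h_{y(a),s}(v)$. This is a well-defined homomorphism to $U_s$ from $T$ without the pieces $i\notin S$.

It remains to map a vertex $a|v$ of such a piece. Its neighbors in $T_S$ are among $a|0,\dots,a|j$, and their lengths have a common neighbor in $U_{y(a)}$. Choose $a'$ with $a'|j=a|j$ and $a'_j\in S$. The $j$-data agree, so these lengths have a common neighbor $w$ in $U_{y(a')}$. Send $a|v$ to $h_{y(a'),s}(w)$. Thus $T_S\to U_s$.
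\end{proof}

\subsection{Proof of Theorem \ref{split}}

A {\em pattern} is a mapping $c:V(M')\to\{0,\dots,r\}$. Let $p$ be the number of patterns. Call $c$ {\em valid} if $c^{-1}(1),\dots,c^{-1}(r)$ is a splitting. Suppose the theorem fails. Then for each valid $c$ there is a non-empty set $S_c$ such that the graph $H'_c=M'_{S_c}$, formed with this splitting, does not map to $\varphi(M_{S_c})$. Putting $H_c=\psi(H'_c)$ we have
\begin{equation}\label{bad}
H_c\not\to M_{S_c}.
\end{equation}
Let $k=\max|H_c|$, $t=2|M|^k$ and $t'=\chi(\varphi(K_t))$. Choose a finite graph $Y$ of girth greater than $6k$ with $Y\not\to\psi(K_{pt'})$. Then $\chi(\varphi(Y))>pt'$.

Let $A_1,\dots,A_r$ be the pieces of $M$ and $A_0$ the set of its remaining vertices. Call the induced subgraph $Y\times A_0$ of $Y\times M$ the {\em kernel}. Let $Z$ be a finite graph with a given homomorphism to $Y$. Define $P_i(Z)$ as the disjoint union of the kernel and $Z\times A_i$, where a vertex of one is joined to a vertex of the other if their images in $Y\times M$ are adjacent. In unions, such graphs share the kernel and nothing else. We have
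\[
Z\times M\to P_1(Z)\cup\dots\cup P_r(Z),\qquad P_i(Z)\to P_i(Y)\subseteq Y\times M.
\]

The next claim uses the covering space method known from work on Hedetniemi's conjecture; see \cite{Wr}.

\medskip
\noindent{\bf Claim 1.} Let $F$ be finite, $\chi(F)>t$, $|H|\le k$ and $S\ne\emptyset$. Let $\Lambda$ be a union of the graphs $P_i(Y)$, $i\in S$, and of graphs $P_i(Z)$, $i\in[r]$, with $Z$ of girth greater than $2|F|$. If $F\times H\to\Lambda$, then $H\to M_S$.

\begin{proof}
As $M_S$ has an edge, we may assume that $H$ is connected and non-bipartite. Let $(g,f):F\times H\to Y\times M$ be the composite. Since $\chi(F)>2|M|^k$, the mapping $z\mapsto f(z,\cdot)$ is constant on an odd cycle $C=(z_a)$ of $F$. Its value is a homomorphism $H\to M$. Suppose it sends an edge $uv$ into $A_i$, where $i\notin S$.

The cycle $C\times\{u,v\}$ is then mapped into a single set $Z\times A_i$, and its projection to $Z$ is a tree. So its image under $g$ is null-homotopic in $Y$. Choose a closed odd walk $D=(u_b)$ in $H$ with $u_0=u$, $u_1=v$ and of length $|D|\le3k$. We read the indices of $C$ and $D$ cyclically.

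Consider the square grid on $\{(a,b)\in\mathbb Z^2:a+b\text{ even}\}$ with steps $(\pm1,\pm1)$. The mapping $(a,b)\mapsto g(z_a,u_b)$ is a homomorphism of the grid to $Y$. As $Y$ has no $4$-cycle, it lifts to the universal covering tree of a component of $Y$. The translations by $(2|C|,0)$, $(0,2|D|)$ and $(|C|,|D|)$ induce covering transformations. The first is trivial by the previous paragraph. The second is trivial because $2|D|$ is less than the girth of $Y$. So the square of the third is trivial, and since free groups have no torsion, the third is trivial too. Thus a walk of odd length from $(0,0)$ to $(|C|,|D|)$ is mapped to a closed walk in a tree, a contradiction.
\end{proof}

\noindent{\bf Construction of $Z_0,Z_1,\dots$.} These will be finite graphs with homomorphisms to $Y$. All of them will have girth greater than $2|\psi(F)|$ for every induced subgraph $F$ of $\varphi(Y)$. Let $Z_0\to Y$ be a finite covering of such girth; it exists because free groups are residually finite.

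Suppose $Z_l$ is defined for $l<n$. Let $\Lambda_{n,S}$ be the union of all $P_i(Z_l)$ with $l<n$, $i\in[r]$, and all $P_i(Y)$ with $i\in S$. Put
\[
J_{n,c}=\varphi(\Lambda_{n,S_c})^{H'_c}
\]
for valid $c$, and $J_{n,c}=K_1$ for the other patterns. Let $J_n$ be the disjoint union of the $p$ graphs $J_{n,c}$, together with all edges between different ones.

\medskip
\noindent{\bf Claim 2.} $\varphi(Y)\not\to J_n$.

\begin{proof}
Otherwise an induced subgraph $F$ of $\varphi(Y)$ with $\chi(F)>t'$ maps to some $J_{n,c}$, and $c$ must be valid. Then $\chi(\psi(F))>t$ and $\psi(F)\times H_c\to\Lambda_{n,S_c}$. Now Claim 1 contradicts (\ref{bad}).
\end{proof}

So $J_n$ is a finite graph without loops and $Y\not\to\psi(J_n)$. By (A) we can choose $Z_n\to Y$ with
\begin{equation}\label{zn}
\varphi(Z_n)\not\to J_n.
\end{equation}
We also require its girth to exceed $n$ and all numbers $k|\psi(F)|$, where $F$ is an induced subgraph of some $\varphi(Z_l)$, $l<n$. This completes the construction. Put
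\[
R=P_1(Z_0)\cup\dots\cup P_r(Z_0),\qquad R_{n,i}=R\cup P_i(Z_n).
\]
Every homomorphism of a forest to $Y$ lifts to $Z_0$. Hence a subgraph of $P_i(Z_n)$ with fewer vertices than the girth of $Z_n$ can be {\em folded} into $R$, that is, mapped to $R$ without changing its projection to $Y\times M$.

\medskip
\noindent{\bf Claim 3.} Every $W_s$ is compact.

\begin{proof}
Let $\age(H)\subseteq\age(W_s)$. Take homomorphisms to $W_s$ from an increasing sequence of finite subgraphs exhausting $H$. After passing to a subsequence, each vertex of $H$ is of one of two kinds. Either its image is eventually constant, or it lies in sets $Z_n\times A_i$ with $n\to\infty$ and has an eventually constant projection to $Y\times M$.

Send the vertices of the first kind to their limits. Those having a neighbor of the second kind go to the kernel. By folding, every finite set of vertices of the second kind can be mapped to $R$ with the limit projections. As $R$ is finite, all of them can be mapped at once. Edges to the kernel depend only on the projections, so we obtain $H\to W_s$.
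\end{proof}

Take $n$ and $T$ from Lemma \ref{tree}. Since $Z_n\times M\to R_{n,1}\cup\dots\cup R_{n,r}$, there is a homomorphism $\varphi(Z_n)\times M'\to T$. To each vertex $z$ of $\varphi(Z_n)$ assign the pattern whose value at $x$ is the number of the piece containing the image of $(z,x)$, or $0$ if there is none. Let $F_c$ be the subgraph induced by the vertices with pattern $c$, whenever there are any.

If $c$ is not valid, then $F_c$ has no edges. If $c$ is valid, then $F_c\times H'_c\to T_{S_c}$. So $\psi(F_c)\times H_c\to W_s$ for some $s$ with $s_n=S_c$. Fold into $R$ the parts of the image lying in the graphs $P_i(Z_l)$, $l>n$, and project each $P_i(Z_n)$ to $P_i(Y)$. This gives $\psi(F_c)\times H_c\to\Lambda_{n,S_c}$. In both cases $F_c\to J_{n,c}$. Hence $\varphi(Z_n)\to J_n$, contrary to (\ref{zn}). This proves Theorem \ref{split}.

\section{Finite graphs are fixed}

All graphs in this section are finite, apart from those built from covering trees. We write $\bx$ for the Cartesian product. Thus $G\bx K_2$ consists of two copies of $G$ with corresponding vertices joined.

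Let $G^{1/3}$ arise from $G$ by replacing each edge $uv$ by a path $u,[u,v],[v,u],v$. Let $X^3$ be the graph on $V(X)$, possibly with loops, which joins the ends of all walks of length $3$. Then $G^{1/3}\to X$ if and only if $G\to X^3$ (see \cite{FT} for these constructions). The mapping $u\mapsto u$, $[u,v]\mapsto v$ is a homomorphism $(H^{1/3})^3\to H$. So $G^{1/3}\to H^{1/3}$ if and only if $G\to H$.

\begin{lemma}\label{sub}
If $G$ is triangle-free, then $\varphi(G^{1/3})\le G^{1/3}\bx K_2$.
\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. Let $n$ be large and $M=K_n^{1/3}$. For an edge $e$ of $K_n$, let the piece $A_e$ consist of the two inner vertices of its path. We identify a non-empty set $S$ of edges of $K_n$ with the graph it forms, so that $M_S\simeq S^{1/3}$. Theorem \ref{split} gives a splitting $(A'_e)$ of the core $M'=\varphi(M)$. It is proper because $K_n\not\to K_n-e$.

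\medskip
\noindent{\bf Claim 1.} We may assume that every $A'_e$ is connected. Moreover $M'_S\simeq\varphi(S^{1/3})$ for all $S\ne\emptyset$.
\medskip

As $M'$ is a core, Theorem \ref{split} for $\psi$ turns a proper splitting of $M'$ with at least two pieces into a proper splitting of $M$. Each of the $\binom n2$ paths of $M$ contains edges of at most one piece. So a proper splitting of $M'$ has at most $\binom n2$ pieces. Hence each $A'_e$ has just one component containing an edge, and we discard its isolated vertices.

Now apply Theorem \ref{split} for $\psi$ to $(A'_e)$. Each of the resulting $\binom n2$ pieces of $M$ has its edges on a single path. So there is a permutation $\alpha$ of $E(K_n)$ with
\[
(\alpha S)^{1/3}\le\psi(M'_S)\le S^{1/3}
\]
for all $S\ne\emptyset$. As $\alpha$ has finite order, these are equivalences. This proves Claim 1.

Call the components of $M'_\emptyset$ {\em nodes}.

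\medskip
\noindent{\bf Claim 2.} If $e_1,e_2$ are disjoint edges, then no node meets both $A'_{e_1}$ and $A'_{e_2}$.
\medskip

Choose vertex-disjoint copies $S_1\ni e_1$ of the triangle and $S_2\ni e_2$ of the Gr\"otzsch graph. These are independent connected cores. By Claim 1 some component $Q_j$ of $M'_{S_j}$ is equivalent to $\varphi(S_j^{1/3})$. It contains an edge of $A'_{e_j}$, because $S_j\not\to S_j-e_j$. A node meeting both pieces would put $Q_1$ and $Q_2$ into one component of $M'_{S_1\cup S_2}\simeq Q_1+Q_2$. Then $Q_1$ and $Q_2$ would be comparable. This proves Claim 2.

For $u\in V(K_n)$ let $S(u)$ be the set of all edges at $u$. The graph $M'_{S(u)}$ is bipartite; fix a proper coloring $c_u:V(M')\to\mathbb Z_2$ of it. On the connected set $A'_{uv}$ the sum $c_u+c_v$ has a constant value $\sigma(uv)$. By Ramsey's theorem we can embed $G$ in $K_n$ so that $\sigma$ is constant on $S=E(G)$.

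Given a node, the edges $e\in S$ for which $A'_e$ meets the node pairwise intersect. As $G$ is triangle-free, some vertex of $G$ lies on all of them. Choose one such vertex, and denote it by $p(x)$ for every $x$ in the node. Put $c(x)=c_{p(x)}(x)$.

Let $xx'$ be an edge of $M'_S$. If $p(x)=p(x')$, then $c(x)\ne c(x')$. Otherwise $xx'$ lies in $A'_{uv}$, where $u=p(x)$ and $v=p(x')$, and $c(x)+c(x')=1+\sigma$. So for $\sigma=0$ the graph $M'_S$ is bipartite and we are done. For $\sigma=1$, send $x$ to
\[
\begin{array}{ll}
([u,v],\,c(x)+1)&\text{if }x\in A'_{uv},\ uv\in S,\ p(x)=u,\\[2pt]
(p(x),\,c(x))&\text{if }x\text{ lies in no }A'_e,\ e\in S.
\end{array}
\]
An edge with exactly one end in a piece $A'_e$, $e\in S$, goes to an edge $u\,[u,v]$ of one layer. An edge with $p(x)\ne p(x')$ goes to an edge $[u,v]\,[v,u]$ of one layer. Every other edge goes to an edge joining the two layers. So $M'_S\to G^{1/3}\bx K_2$.
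\end{proof}

\begin{lemma}\label{box}
$\varphi(X)\le X\bx K_2$ for every finite graph $X$.
\end{lemma}

\begin{proof}
If $X\not\to\psi(X\bx K_2)$, then (A) gives $X_1\to X$ of girth at least $13$ with $X_1\not\to\psi(X\bx K_2)$, and $X_1$ is again a counterexample. So assume that $X$ has girth at least $13$. (Cubes of graphs of this girth are also studied in \cite{TW}.)

Let $Y$ be a component of $\varphi(X)$ containing an edge. Let $D$ be its arc graph: the vertices are the ordered pairs $(x,y)$ of adjacent vertices, and $(x,y)$ is joined to every $(y,z)$. The two projections give $D\bx K_2\to Y$. If $G$ is triangle-free and $G\to D^3$, then Lemma \ref{sub} gives
\[
\varphi(G^{1/3})\le D\bx K_2\le\varphi(X),
\]
and so $G\to X^3$. By (A), $D^3$ has no loop and there is a homomorphism $f:D^3\to X^3$.

Each edge $ab$ of $D$ determines a unique path of length $1$ or $3$ from $f(a)$ to $f(b)$ in $X$. In this way walks in $D$ give walks in $X$ of the same parity. Closed walks of length at most $12$ in $X$ are null-homotopic. So a $4$-cycle of $D$ gives a null-homotopic walk, and a walk of length $3$ gives a walk homotopic to a path of length at most $3$.

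Let $\tilde Y$ and $\tilde X$ be the universal covering trees of $Y$ and of the component of $X$ containing $f(D)$. The arc graph $\tilde D$ of $\tilde Y$ consists of complete bipartite graphs, one for each vertex of $\tilde Y$, glued along edges in the pattern of a tree. It becomes simply connected when its $4$-cycles are filled in. So $f$ lifts to a mapping $\tilde f:V(\tilde D)\to V(\tilde X)$ which is equivariant with respect to a homomorphism of the covering groups. Cutting walks into parts of length $3$ we get $d(\tilde fa,\tilde fb)\le d(a,b)+4$. Write $a^-$ for the first vertex of an arc $a$. Since $d(a,b)\le d(a^-,b^-)+2$, we obtain
\[
d(\tilde fa,\tilde fb)\le d(a^-,b^-)+6,\qquad d(\tilde fa,\tilde fb)\equiv d(a^-,b^-)\pmod 2.
\]

For $x\in V(\tilde Y)$ and $w\in V(\tilde X)$ put
\[
\rho_x(w)=\max_{a\in V(\tilde D)}\bigl(d(w,\tilde fa)-d(x,a^-)\bigr).
\]
The maximum is finite and non-negative, and all its terms have the same parity. So $\rho_x(w)$ changes by exactly $1$ when $x$ or $w$ moves to a neighbor. If $a$ attains the maximum at $w$, then $\rho_x$ increases along every edge leading from $w$ away from $\tilde fa$. Thus each $w$ has at most one neighbor with a smaller value. It follows that $\rho_x$ increases along every path starting at a minimum point $w_x$, that is,
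\[
\rho_x(w)=d(w,w_x)+r_x
\]
for a unique vertex $w_x$ and integer $r_x$.

Let $x,x'$ be adjacent. Evaluating $|\rho_x-\rho_{x'}|=1$ at $w_x$ and at $w_{x'}$ gives $d(w_x,w_{x'})+|r_x-r_{x'}|=1$. Hence $x\mapsto(w_x,r_x\bmod2)$ is a homomorphism $\tilde Y\to\tilde X\bx K_2$. It is equivariant, so it induces $Y\to X\bx K_2$.
\end{proof}

\begin{theorem}\label{fixfin}
$\varphi(G)\simeq G$ for every finite graph $G$.
\end{theorem}

\begin{proof}
We may assume that $G$ has no isolated vertices. Choose graphs $F_u$, $u\in V(G)$, one after another as follows. The chromatic number of $F_u$ exceeds those of $G$ and of the earlier graphs, and it drops when any vertex is deleted. The girth of $F_u$ exceeds $|\psi(G)|$ and the sizes of the earlier graphs. Let $M$ arise from $G$ by identifying one vertex of $F_u$ with $u$, for each $u$. Then $V(F_u)$ is the only set of at most $|F_u|$ vertices of $M$ inducing a graph of chromatic number at least $\chi(F_u)$.

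Lemma \ref{box}, for $\psi$ and for $\varphi$, gives
\[
M\to\varphi(M)\bx K_2\to M\bx K_2\bx K_2,
\]
where the second mapping keeps the last coordinate. Let $(f_1,f_2,f_3)$ be the composite. Since $\chi(H\bx K_2)=\max(\chi(H),2)$ for every $H$, the mapping $f_1$ sends each $V(F_u)$ onto itself. So $f_1$ is a bijection. It therefore changes along every edge of $M$, while $f_3$ does not. Hence $M\to\varphi(M)$.

Thus $\psi(G)\le\psi(M)\le M$. The image of $\psi(G)$ in $M$ meets each $F_u$ in a forest, so $\psi(G)\le G$. By symmetry $\varphi(G)\le G$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{rigid}}

The age does not determine a graph. For instance, all graphs containing arbitrarily large cliques have the same age. We show that a graph is determined by the ages of suitable upper bounds of graphs below it.

Let $m\ge3$ be odd, use the markers for $m$, and let $X$ be a graph without short odd cycles. Call $K$ an {\em $m$-bound for $H$} if $Y\le K$ for every $Y\le H$ such that $\age(Y)\subseteq\age(L_y)$ for some $y$.

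We say that $H$ {\em detects} $(X,m)$ if the following holds for every $m$-bound $K$ for $H$. One can attach two markers with incomparable indices at each vertex of $X$ so that the age of the resulting graph is contained in $\age(K)$.

\begin{lemma}\label{detect}
$i.$ If $H$ detects $(X,m)$, then $X\le H$.

$ii.$ If $X$ and $C_m$ map to the same component of $H$, then $H$ detects $(X,m)$.
\end{lemma}

\begin{proof}
$i.$ By Lemmas \ref{Lcomp} and \ref{plus}, $H^+$ is an $m$-bound for $H$. Let $\tau_u,\tau'_u$ be the markers attached at $u$ for this bound. By Lemma \ref{plus} every finite subgraph of $X$ has a homomorphism $f$ to $H$ with $f(u)\le|\tau_u|$ for all its vertices $u$. K\"onig's lemma gives $X\to H$.

$ii.$ Fix a homomorphism $f$ of $X$ to that component. For $y\in2^\omega$, let $X_y$ arise from $X$ by attaching at each $u$ all markers $\tau\subset y$ carried by $f(u)$. By (M1) every $u\in V(X)$ carries $y$ in $X_y$. We have $X_y\le H$ and $X_y\le L_y$.

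Let $K$ be an $m$-bound for $H$, and take $y$ as in (M2) for $K$. There is a homomorphism $X_y\to K$. The image of each $u\in V(X)$ carries $y$ and some $y'\ne y$, and hence two incomparable finite sequences.
\end{proof}

\begin{lemma}\label{rayless}
Let $G$ be a rayless graph with an edge. Then $H\le G$ if and only if $X\to G$ for every pair $(X,m)$ detected by $H$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma \ref{detect}\,$i.$ For sufficiency let $H_0$ be a non-bipartite component of $H$, of odd girth $m$. By Lemma \ref{detect}\,$ii.$, $H$ detects $(\Sh_m\times H_0,m)$. So $H_0\to G$ by Lemma \ref{shift}. The bipartite components map to an edge.
\end{proof}

The definition of detection refers to $H$, $Y$ and $K$ only through the order and through their ages. By Theorem \ref{fixfin}, $\varphi$ does not change the age of any graph. So $H$ and $\varphi(H)$ detect the same pairs. By Lemma \ref{rayless}, for rayless $G$ we have $H\le G$ if and only if $\varphi(H)\le G$. (For $G\simeq K_1$ this is trivial.) Thus $\varphi$ fixes every rayless graph, and by (D) it fixes every graph. This proves Theorem \ref{rigid}.

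\section{Proof of Theorem \ref{def}}

The relation $G_x\to G_{x'}$ is definable in second-order arithmetic, so $i.$ implies $ii.$ For the converse we define the coding $x\mapsto G_x$ inside $\G$ with parameters, and then remove the parameters by Theorem \ref{rigid}. This last step follows the pattern of Slaman and Woodin for the Turing degrees; see \cite{Sl}.

Call $A$ a {\em summand} of $X$ if $A$ is join-prime and there is $B$ with $X\simeq A+B$ and $A\not\le B$. This is a first-order notion.

\begin{lemma}\label{sum}
$i.$ If $X$ is the disjoint union of an infinite independent set of connected graphs $A_i$, then its summands are exactly the $A_i$.

$ii.$ For any $X$ and any set $\mathcal A$ of its summands, there is $Y\in\G$ such that $\mathcal A$ is the set of summands of $X$ below $Y$.
\end{lemma}

\begin{proof}
$i.$ Each $A_i$ is clearly a summand. If $A$ is a summand with witness $B$, then some $A_i\not\le B$, and so $A_i\le A$. Since $A$ is join-prime and $A\le A_i+\sum_{j\ne i}A_j$, we get $A\le A_i$.

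$ii.$ Let $A,A'$ be different summands with witnesses $B,B'$. Then $A'\le B$. Otherwise $A'<A$, whence $A\le B'$ and $A'\le B'$, which is false. Some component of $X$ is not below $B$. It is below $A$ and below no other summand. So there are only countably many summands, and $Y=K_1+\sum\mathcal A$ has the required property.
\end{proof}

\noindent{\bf Definition of the parameters.} Use the markers for $m=3$, now indexed computably by $n\in\omega$. Let $F_0,F_1,\dots$ be a computable list of the finite connected graphs containing a triangle. For $i\ne j$, let $P_{ij}$ consist of the markers $i$ and $j$ attached at one vertex. Let $D_n$ be $\Sh_3\times F_n$ with the marker $n$ attached at a vertex lying over a triangle of $F_n$. Then $D_n$ is connected and $D_n\to F_n$.

By Lemma \ref{pin}, $B_k\le P_{ij}$ if and only if $k\in\{i,j\}$, and $B_k\le D_n$ if and only if $k=n$. So $\{B_n\}$, $\{P_{ij}\}$ and $\{D_n\}$ are independent sets. Our parameters are
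\[
\sum_nB_n,\qquad\sum_{i<j}P_{ij},\qquad\sum_nP_{n,n+1},\qquad\sum_nD_n,\qquad\Sh_3 .
\]

Let $B_n$ represent the number $n$. By Lemma \ref{sum} we can quantify over all sets of numbers and all sets of unordered pairs. The third parameter gives the path $0,1,2,\dots$. From these we define the order of $\omega$. We can then quantify over all binary relations, and so we can define $+$ and $\cdot$ by recursion. Thus second-order arithmetic is interpreted in $\G$.

\medskip
\noindent{\bf Definition of the coding.} We define the element of $\G$ with a given code in five steps. The conditions on codes which occur are all expressible in second-order arithmetic.

1. By Lemma \ref{shift}, $F_n$ is the largest $H$ with $\Sh_3\times H\le D_n$.

2. Let $G$ be finite and connected with $\chi(G)>3$. Then $G+K_3$ is the infimum of the graphs $F_n$ to which $G$ maps. To see this, join $G$ to a triangle by longer and longer paths and use the compactness of $G+K_3$. Now $G$ is the least $H$ with $H+K_3\simeq G+K_3$.

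3. A finite graph $G$ with an edge is the infimum of the graphs from step 2 to which it maps. To see this, connect the components of $G$ and a $4$-chromatic graph of large girth by long paths. Every small subgraph of the result maps to $G$. Together with $K_1$ this covers all finite graphs. Hence the set $\age(H)$ is definable from $H$.

4. The markers are computable, and $\age(L_y)$ is arithmetical in $m$ and $y$. So the relation ``$H$ detects $(G_x,m)$'' is definable. If $G_x$ is rayless and has an edge, then it is the largest $H$ satisfying the condition of Lemma \ref{rayless}.

5. By (D), an arbitrary $G_x$ is the supremum of $K_1$ and of the graphs from step 4 which map to it.

\medskip
\noindent{\bf Elimination of the parameters.} Call a $5$-tuple $\bar p$ from $\G$ {\em good} if the formulas above, used with $\bar p$, have two properties. First, they define on the summands of $p_1$ a model of the second-order Peano axioms, with sets represented as in Lemma \ref{sum}\,$ii.$ Second, they define a mapping $\Phi_{\bar p}$ from these sets onto $\G$ such that $\Phi_{\bar p}(x)\le\Phi_{\bar p}(x')$ if and only if the model satisfies $G_x\to G_{x'}$.

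Being good is a first-order property, and we have constructed a good tuple. By Lemma \ref{sum}\,$ii.$ every set of summands is represented, so the model given by any good tuple is the standard one. Hence $G_x\mapsto\Phi_{\bar p}(x)$ is an automorphism of $\G$. By Theorem \ref{rigid}, $\Phi_{\bar p}(x)\simeq G_x$ for all $x$.

Now let $\theta$ define the set of codes of $R$. Then $(H_1,\dots,H_n)\in R$ if and only if there are a good $\bar p$ and sets $x_1,\dots,x_n$ which satisfy $\theta$ in its model and have $\Phi_{\bar p}(x_i)=H_i$ for all $i$. This is a first-order formula without parameters, and Theorem \ref{def} is proved.

\section{Concluding Remarks}

\noindent{\bf 1.} It follows from Theorem \ref{def} that a relation is definable in $\G$ with parameters if and only if its set of codes is projective.

\medskip
\noindent{\bf 2.} The order of countable directed graphs has a non-trivial automorphism, the reversal of all arcs. Is it the only one? Our arguments in Sections 3, 5 and 6 depend on odd cycles and do not apply directly.

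\medskip
\noindent{\bf 3.} Is the order of graphs of size at most $\kappa$ rigid for every infinite $\kappa$, and is the order of all graphs rigid? The proof above uses countability in an essential way, in Lemma \ref{plus} and in the Baire category argument of Lemma \ref{tree}.

\end{document}
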